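\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Op}{{\mathcal O}}
\newcommand{\Act}{{\mathcal S}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{result}{Result}

\title{Exact Non-planar Amplitudes on Non-commutative Superspace
and the C-deformation in Dijkgraaf-Vafa Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study an adjoint chiral superfield in a constant gluino background with three simultaneous deformations: non-commutative spacetime, non-anticommuting $\theta$, and the C-deformation of the gluino.
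Keeping the kinetic term, we perform the momentum integrals of the glueball diagrams at every genus.
Each handle contributes one factor of an explicit rational function.
Its values at zero and at infinity are the genus counting parameters of Morita (hep-th/0403259) and of Ooguri and Vafa.
Without the C-deformation, the non-planar amplitudes vanish in Morita's commutative limit unless the kinetic term is removed first.
With it, the field theory agrees with the matrix model at all genera and at finite non-commutativity if and only if the deformation parameters satisfy two algebraic equations.
For generic solutions of these equations we also prove a non-perturbative equivalence: the regularized path integral equals a matrix integral of finite size, for every value of the cutoff.
\end{abstract}

\section{Introduction}

In Dijkgraaf-Vafa theory \cite{DV,DGLVZ,CDSW}, holomorphic quantities of an $\N=1$ gauge theory are given by the planar diagrams of a matrix model.
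Two deformations of the gauge theory have been proposed to account for the non-planar diagrams at all genera.

The first is the C-deformation of Ooguri and Vafa \cite{OV}, in which the gluino obeys a Clifford algebra,
\begin{align}
\{\W^\alpha,\W^\beta\}=F^{\alpha\beta},
\label{cdef}
\end{align}
and superspace is undeformed.
The genus is then counted by $\det F$.
This was shown with diagrams in \cite{OV} and with anomaly equations in \cite{ACDGN}, order by order in the genus expansion.

The second is due to Morita \cite{M} and builds on the large-$N$ reduction of \cite{KKM}.
It leaves the gluino undeformed and uses the superspace of $\N=1/2$ theories \cite{S,TY},
\begin{align}
[y^\mu,y^\nu]=-iC^{\mu\nu},\qquad \{\theta^\alpha,\theta^\beta\}=\gamma^{\alpha\beta}.
\label{ncss}
\end{align}
It is argued in \cite{M} that the matrix model is obtained in the limit $C,\gamma\to0$, with the fixed ratio $\det\gamma/\det C$ counting the genus.
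That argument drops the kinetic term, on the ground that holomorphy returns in the limit, and replaces the resulting $\delta^4(0)\delta^2(0)$ by the Konishi anomaly.
It does not determine the amplitudes of the theory with kinetic term at finite $C$ and $\gamma$.
The relation between the two deformations is left there as an open problem.

In this paper we impose (\ref{cdef}) and (\ref{ncss}) together and keep the kinetic term.
In section 2 we show that a diagram of genus $g$ equals its matrix model weight times the average, over Schwinger parameters, of
\begin{align}
\prod_{j=1}^g r(\mu_j),\qquad
r(\mu)=-\frac{1}{(2\pi)^4}\,\frac{\det(\gamma-\mu^2F)}{\det(2\mu+C)} .
\label{r}
\end{align}
The determinants are $2\times2$ and $4\times4$, and $\mu_1,\dots,\mu_g$ are positive numbers that measure the sizes of the handles.
Small handles give $\det\gamma/\det C$ and large handles give $\det F$, so the two proposals describe the two ends of one function.
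The formula also corrects \cite{M}: the commutative limit and the removal of the kinetic term select opposite ends.

In section 3 we show that, for invertible $C$, the equivalence with the matrix model holds without any limit exactly when $r$ is constant.
Every invertible pair $(C,\gamma)$ admits an $F$ with this property, and the theory of \cite{OV} is the commutative limit of these backgrounds.
We then identify a supersymmetry of the reduced model and use it to prove the equivalence as an identity between convergent integrals, including all multi-trace correlators.

As in \cite{DGLVZ,OV}, the gauge multiplet is a background throughout, and the anti-holomorphic superpotential is a mass term.
Section 2 combines the Schwinger parameter method of these papers with Filk's treatment of Moyal phases \cite{Filk}.
The bosonic determinant which appears there is the non-commutative Symanzik polynomial of \cite{KRTW}.
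The reduction in section 3 is a non-commutative form of the Parisi-Sourlas mechanism \cite{PS}, and we prove it by the localization method of \cite{SZ}.
For supermatrix integrals with no kinetic term, the reduction to ordinary matrices is known \cite{AM,KKG}.

\section{Non-planar diagrams in the presence of the kinetic term}

\subsection{Action and Feynman rules}
\label{rules}

We work in Euclidean space.
The matrix $C$ is real and antisymmetric, with eigenvalues $\pm ic_1,\pm ic_2$, where $c_i\ge0$.
The matrices $\gamma$ and $F$ are complex and symmetric.
The constant background $\W^\alpha$ commutes with $y$ and anticommutes with $\theta$.
The weight in the path integral is $e^{-\Act}$, with
\begin{align}
\Act&=\int d^4y\,d^2\theta\,\Tr\Big(\frac{1}{2\bar m}\Phi K\Phi+W(\Phi)\Big),\qquad
K=-\partial^2+\ad(\W^\alpha)\frac{\partial}{\partial\theta^\alpha},
\label{action}\\
W(\Phi)&=\frac m2\Phi^2+\sum_{k=3}^{D}\frac{\lambda_k}{k}\Phi^k .
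\end{align}
All products are star products and $\ad$ is the graded commutator.
We treat $m$ and $\bar m$ as independent, with $x\equiv m\bar m>0$.
Our normalizations are $\int d^2\theta\,\theta^1\theta^2=1$ and the coefficient of $\W$ in $K$.

For $F=0$, (\ref{action}) is the matter action of \cite{M} with $\bar W=\frac12\bar m\bar\Phi^2$, after $\bar\Phi$ has been integrated out.
To see this, note that a constant gluino corresponds to $V\propto\bar\theta^2\theta^\alpha\W_\alpha$, so that $e^V=1+V$.
Star products drop out of the bilinear terms.
In the coupling of $V$ to $\bar\Phi\Phi$, the factor $\bar\theta^2\bar\Phi$ does not depend on $\theta$, so the correction proportional to $\gamma^{\alpha\beta}\W_\alpha\,\partial\Phi/\partial\theta^\beta$ is a total derivative.
All terms containing $\bar\Phi$ are therefore undeformed, and the Gaussian integral over $\bar\Phi$ gives the kinetic term in eq.~(2.13) of \cite{DGLVZ}.
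The case $\W=0$, $C=0$ is eq.~(3.5) of \cite{TY}.
For $F\ne0$ we follow \cite{OV} and take (\ref{action}) as the definition of the theory.

The glueball field and the chiral operators are
\begin{align}
S=\frac{1}{32\pi^2}\Tr[\W^1,\W^2],\qquad
\Op_k=\frac{1}{32\pi^2}\Tr\big([\W^1,\W^2]\,\Phi^k\big)\Big|_{y=\theta=0},
\label{obs}
\end{align}
where the bracket is an ordinary commutator.
We consider two cases.
\begin{itemize}
\item[(i)] $F=0$. The gauge group is $U(N)$ and $\W^\alpha$ are anticommuting Grassmann valued matrices. As usual, $S$ is treated as a formal variable.
\item[(ii)] $\det F\neq0$. The colour space is $\mathbb C^{1|1}\otimes\mathbb C^n$, where $\mathbb C^{1|1}$ is an irreducible graded module of (\ref{cdef}), and $\Tr$ is its supertrace. Then
\begin{align}
\Tr 1=\Tr\W^\alpha=0,\qquad S^2=-n^2\frac{\det F}{(16\pi^2)^2}.
\label{case2}
\end{align}
\end{itemize}
The last equation holds because $[\W^1,\W^2]$ acts on $\mathbb C^{1|1}$ as $\pm\sqrt{-\det F}$ times the grading.
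The condition $\Tr1=0$ is forced by (\ref{cdef}) if the trace is graded cyclic.
In \cite{ACDGN} this cyclicity is postulated in the chiral ring, while in case (ii) it holds identically.
We will see that case (ii) also reproduces the diagrammatic prescription of \cite{OV}.

The plane waves $U_{p,\pi}=\exp(ip_\mu y^\mu+\theta^\alpha\pi_\alpha)$ and the exponentials of $\W\xi=\W^\alpha\xi_\alpha$, with $\pi$ and $\xi$ Grassmann odd, multiply as
\begin{align}
U_{p,\pi}U_{p',\pi'}=e^{\frac i2pCp'-\frac12\pi\gamma\pi'}U_{p+p',\pi+\pi'},\qquad
e^{\W\xi}e^{\W\xi'}=e^{-\frac12\xi F\xi'}e^{\W(\xi+\xi')}.
\label{BCH}
\end{align}
We set $\delta^2(\pi)=\pi_2\pi_1$ and $\int d^2\pi\,\delta^2(\pi)=1$, so that $\int d^2\pi\,e^{\theta\pi}=\theta^1\theta^2$.
On plane waves $K=p^2+\ad(\W\pi)$, and the propagator is
\begin{align}
\langle\Phi^i{}_j\otimes\Phi^k{}_l\rangle
=\frac1m\int_0^\infty x\,ds\,e^{-xs}\int\frac{d^4p\,d^2\pi}{(2\pi)^4}\,e^{-sp^2}
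(e^{-s\W\pi})^i{}_l\,(e^{s\W\pi})^k{}_j\;U_{p,\pi}\otimes U_{-p,-\pi}.
\label{prop}
\end{align}
In case (ii) the usual grading signs are understood; they turn each index loop into a supertrace \cite{AM}.
We write $\E$ for the average over all Schwinger parameters with the probability measure $\prod_e x e^{-xs_e}ds_e$.
The momentum integrals are performed first, as in \cite{DGLVZ}.

\subsection{Diagram calculation at arbitrary genus}

The diagrams of $\langle\Op_k\rangle$ are connected ribbon graphs $G$ with one marked corner, which lies at a vertex of valence $k$ representing $\Op_k$.
Let $G$ have genus $g$ and $h$ faces (index loops).
Let $w_G$ be the product of $1/m$ for each edge and $-\lambda_l$ for each unmarked vertex of valence $l$.
The same weights occur in the $n\times n$ matrix model with action $\tr W(X)/g_s$:
\begin{align}
\langle g_s\tr X^k\rangle=\sum_G w_G\,(g_sn)^h\,g_s^{2g}.
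\label{mm}
\end{align}

We denote a half-edge by $e$, its partner by $\bar e$, and the next half-edge at the same vertex by $\sigma(e)$.
Integration over the unmarked vertices imposes momentum conservation at every vertex.
The components of $p$ and $\pi$ are thus cycles of $G$, that is, flows with $z_{\bar e}=-z_e$ and zero sum at each vertex.
By (\ref{prop}), a vertex carries the ordered product of the $U_{p_e,\pi_e}$ along $e\mapsto\sigma(e)$.
A face carries the trace of the ordered product of the $e^{-s_e\W\pi_e}$ along $e\mapsto\sigma(\bar e)$.
We evaluate the resulting integral in four steps.

\paragraph{Choice of loop momenta.}
The space of cycles has dimension $2g+h-1$ and carries two bilinear forms,
\begin{align}
M(z,z')=\sum_{\rm edges}s_ez_ez'_e,\qquad
I(z,z')=\frac12\sum_{\rm vertices}\ \sum_{e<e'}(z_ez'_{e'}-z_{e'}z'_e),
\label{forms}
\end{align}
where $e<e'$ refers to the order at the vertex.
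The form $M$ is positive definite.
The form $I$ is the intersection form of the closed surface on which $G$ is drawn \cite{Filk}.
Indeed, both are unchanged when an edge joining two different vertices is contracted.
On a graph with one vertex, both give $\pm1$ for two interlaced loops and $0$ otherwise.

Take an integral basis of cycles consisting of the boundaries $f_1,\dots,f_{h-1}$ of the unmarked faces, which span the kernel of $I$, and $2g$ cycles that form a symplectic basis on the surface.
Subtract real multiples of the $f_i$ from the latter to make them $M$-orthogonal to all $f_i$.
By Williamson's theorem \cite{Wil}, a positive definite form can be brought by a real symplectic transformation to diagonal form, with equal entries on each conjugate pair.
We obtain cycles $u_j,v_j$ $(j=1,\dots,g)$, orthogonal to the $f_i$, whose only non-zero pairings among themselves are
\begin{align}
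I(u_j,v_j)=-I(v_j,u_j)=1,\qquad M(u_j,u_j)=M(v_j,v_j)=\mu_j>0 .
\label{mu}
\end{align}
This defines the $\mu_j$, which are homogeneous of degree one in the $s_e$.
Both changes of basis have unit determinant, so we may integrate over the coefficients in
\begin{align}
p=\sum_i k_if_i+\sum_j(p_ju_j+p'_jv_j),\qquad
\pi=\sum_i\kappa_if_i+\sum_j(\pi_ju_j+\pi'_jv_j).
\end{align}
We write $M_0$ for the matrix $M(f_i,f_{i'})$.
By (\ref{BCH}), the vertices contribute
\begin{align}
\exp\sum_j\big(i\,p_jCp'_j-\pi_j\gamma\pi'_j\big).
\label{vertexphase}
\end{align}

\paragraph{Face momenta.}
By (\ref{BCH}) again, the $i$-th face gives an ordering factor depending on $F$, times
\begin{align}
\Tr e^{\W\Xi_i}=\Tr1+\Tr(\W\Xi_i)+16\pi^2S\,\delta^2(\Xi_i),\qquad
\Xi_i=-M(f_i,\pi)=-(M_0\kappa)_i .
\label{face}
\end{align}
The marked face gives its ordering factor times $\frac1{32\pi^2}\Tr([\W^1,\W^2]e^{\W\Xi})$, where $\Xi=-\sum_i\Xi_i$.

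In case (ii) only the last term of (\ref{face}) is present.
Each unmarked face thus gives a factor $S$ and a constraint $\Xi_i=0$, which is the prescription of \cite{OV}.
The constraints set $\kappa=0$, so the marked trace equals $S$.

In case (i) there are no ordering factors, and the marked trace equals $S$ because a product of three $\W$'s vanishes.
The $2(h-1)$ variables $\kappa$ then occur only in the factors (\ref{face}), and integration over them selects the last term in each.

In both cases the integrals over $k_i$ and $\kappa_i$ give
\begin{align}
\frac{1}{(16\pi^2)^{h-1}(\det M_0)^2}\times S\,(16\pi^2S)^{h-1}(\det M_0)^2=S^h .
\label{faces}
\end{align}
This is the cancellation found for planar diagrams in \cite{DGLVZ}.

\paragraph{Ordering factors of the faces.}
Let $z$ be a cycle orthogonal to all $f_i$.
The numbers $(sz)_e=s_ez_e$ sum to zero around every face, so $sz$ is a cycle of the dual graph.
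It crosses a cycle $z'$ of $G$ with total weight $M(z,z')$.
The ordering factors are governed by a form $I^*$, defined like $I$ in (\ref{forms}) with faces in place of vertices.

If $\sigma$ turns counterclockwise around the vertices, then $e\mapsto\sigma(\bar e)$ turns clockwise around the faces.
Hence $I^*$ is minus the intersection form on dual cycles.
The Riemann bilinear relation expresses it through the crossings with $u_j$ and $v_j$:
\begin{align}
I^*(sz,sz')=-\sum_j\big[M(z,u_j)M(z',v_j)-M(z,v_j)M(z',u_j)\big].
\end{align}
In particular $I^*(su_j,sv_j)=-\mu_j^2$, and different handles do not mix.
As a check of the sign, a single vertex with order $(1,2,\bar1,\bar2)$ has one face, with order $(1,\bar2,\bar1,2)$, and its two loops have $I=1$ and $I^*=-s_1s_2$.
At $\kappa=0$ the product of all ordering factors is therefore
\begin{align}
\exp\sum_j\mu_j^2\,\pi_jF\pi'_j .
\label{facephase}
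\end{align}
Thus $F$ plays the same role on the dual graph as $\gamma$ does on the graph itself.

\paragraph{Handle momenta.}
By (\ref{mu}), (\ref{vertexphase}) and (\ref{facephase}), the remaining integral is a product over handles.
For one handle,
\begin{align}
\int\frac{d^4p\,d^4p'}{(2\pi)^8}\,e^{-\mu(p^2+p'^2)+ipCp'}
&=\frac{1}{(2\pi)^4(4\mu^2+c_1^2)(4\mu^2+c_2^2)}=\frac1{(2\pi)^4\det(2\mu+C)},\\
\int d^2\pi\,d^2\pi'\,e^{-\pi(\gamma-\mu^2F)\pi'}&=-\det(\gamma-\mu^2F).
\end{align}
The product of these two is $r(\mu)$.
Together with (\ref{faces}), this proves the following.

\begin{result}
To all orders in the couplings $\lambda_k$,
\begin{align}
\langle\Op_k\rangle=\sum_G w_G\,S^h\;\E\prod_{j=1}^g r(\mu_j),
\label{master}
\end{align}
with $r$ given by (\ref{r}) and $\mu_j$ by (\ref{mu}).
\end{result}

If $\det C\ne0$, then $r$ is bounded on $[0,\infty)$ and every Schwinger integral converges absolutely.
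No regularization of $\delta^4(0)\delta^2(0)$ is needed.

The prepotential, defined by $\partial\mathcal F/\partial\lambda_k=\langle\Op_k\rangle/k$, is obtained from the vacuum diagrams of the matrix model by the same replacement $g_s^{2g}\to\E\prod_jr(\mu_j)$.
In case (i) with $\Tr\W^\alpha=0$, a vacuum diagram of the field theory is the integral above with $N$ in place of $S$ on one of the $h$ faces.
The perturbative superpotential is then $N\,\partial\mathcal F/\partial S$ at every genus.

\subsection{The commutative limit}
\label{limit}

Assume from now on that $\det C\neq0$. The limiting values of $r$ are
\begin{align}
r(0)=-\frac{\det\gamma}{(2\pi)^4\det C},\qquad r(\infty)=-\frac{\det F}{(16\pi^2)^2}.
\label{ends}
\end{align}
Up to the normalization of $d^2\theta$ and $\W$, these are the genus counting parameters of \cite{M} and of \cite{OV}.

Consider the scaling
\begin{align}
C\to\epsilon C,\qquad\gamma\to\epsilon^2\gamma,\qquad F\ \text{fixed},
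\label{scaling}
\end{align}
which preserves $\det\gamma/\det C$.
This is how $C$ and $\gamma$ scale in the limit of \cite{M}, with $\epsilon\propto\alpha'$.
It replaces $r(\mu)$ by $r(\mu/\epsilon)$.
Setting $s_e=t_e/x$, the average in (\ref{master}) becomes
\begin{align}
\int\prod_edt_e\,e^{-t_e}\ \prod_{j=1}^g r\Big(\frac{\mu_j(t)}{\epsilon\,m\bar m}\Big)
\ \longrightarrow\
\begin{cases}
r(0)^g,&\epsilon\,m\bar m\to\infty,\\
r(\infty)^g,&\epsilon\,m\bar m\to0 .
\end{cases}
\label{crossover}
\end{align}
Both limits follow by dominated convergence, and in both (\ref{master}) takes the matrix model form (\ref{mm}).
Dropping the kinetic term means $\bar m\to\infty$ and gives $g_s^2=r(0)$.
The commutative limit at finite $\bar m$ gives $g_s^2=r(\infty)$.

The theory of \cite{M} has $F=0$, so that
\begin{align}
r(\mu)=r(0)\,\frac{c_1^2}{c_1^2+4\mu^2}\,\frac{c_2^2}{c_2^2+4\mu^2}.
\end{align}
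Every non-planar diagram is then its value without kinetic term times a factor strictly between $0$ and $1$.
This factor increases with $m\bar m\,c_1$ and $m\bar m\,c_2$, and tends to zero when either of them does.

For example, the two-loop non-planar diagram of the cubic theory has one face, and $\mu^2=\det M=s_1s_2+s_2s_3+s_3s_1$.
Its amplitude is
\begin{align}
\frac{\lambda_3^2N}{6m^3}\,r(0)\int_0^\infty d^3t\;e^{-t_1-t_2-t_3}
\prod_{i=1}^2\frac{(m\bar m\,c_i)^2}{(m\bar m\,c_i)^2+4(t_1t_2+t_2t_3+t_3t_1)} .
\end{align}
The factor in front of the integral is the amplitude found in \cite{M}, up to normalization.
It is approached only when $m\bar m\,c_i\gg1$.
At any finite $\bar m$, all non-planar terms of the $F=0$ theory vanish as $C,\gamma\to0$ with $\det\gamma/\det C$ fixed.

\section{Exact equivalence with the matrix model}

\subsection{Condition for the equivalence}

If $r$ is constant, the average in (\ref{master}) is trivial and (\ref{master}) coincides with (\ref{mm}).
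Comparing the coefficients of $1$, $\mu^2$ and $\mu^4$ in (\ref{r}), we find that $r$ is constant exactly when
\begin{align}
16\det\gamma&=\det F\,\det C,\nonumber\\
-4(\gamma^{11}F^{22}+\gamma^{22}F^{11}-2\gamma^{12}F^{12})&=(c_1^2+c_2^2)\det F .
\label{match}
\end{align}
For invertible $F$ these equations say that
\begin{align}
\text{the eigenvalues of }-4\gamma F^{-1}\text{ are }c_1^2\text{ and }c_2^2 .
\label{match2}
\end{align}

To see that (\ref{match}) is also necessary, consider $\langle\Op_4\rangle$ at zeroth order in the couplings,
\begin{align}
\langle\Op_4\rangle=\frac1{m^2}\Big(2S^3+S\,\E\,r(\sqrt{s_1s_2})\Big).
\end{align}
The average depends on the masses only through $x=m\bar m$.
Suppose that it is independent of $x$.
By (\ref{crossover}) it then equals both $r(0)$ and $r(\infty)$.
Their equality implies
\begin{align}
r(\mu)-r(\infty)=\frac{\beta\,\mu^2}{(4\mu^2+c_1^2)(4\mu^2+c_2^2)}
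\end{align}
for some constant $\beta$.
The average of the left side is zero, and the function multiplying $\beta$ is positive.
Hence $\beta=0$ and $r$ is constant.
We have proved the following.

\begin{result}
Let $\det C\neq0$. The following statements are equivalent.
\begin{itemize}
\item[(a)] All $\langle\Op_k\rangle$ are independent of $\bar m$.
\item[(b)] There is a constant $g_s$, independent of the masses and couplings, such that all $\langle\Op_k\rangle$ are given at every genus by the matrix model series (\ref{mm}) with $g_sn$ replaced by $S$.
\item[(c)] The equations (\ref{match}) hold.
\end{itemize}
When they hold,
\begin{align}
g_s^2=-\frac{\det\gamma}{(2\pi)^4\det C}=-\frac{\det F}{(16\pi^2)^2}.
\label{gs}
\end{align}
\end{result}

A solution exists for any invertible $C$ and $\gamma$.
In a basis where $\gamma={\rm diag}(\gamma_1,\gamma_2)$, take
\begin{align}
F=-4\,{\rm diag}(\gamma_1/c_1^2,\ \gamma_2/c_2^2).
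\label{diag}
\end{align}
The scaling (\ref{scaling}) preserves (\ref{match}).
It connects each solution to the C-deformed theory on ordinary superspace, and the amplitudes (\ref{master}) stay constant along the way.

\subsection{The reduced model}

We now take case (ii) with (\ref{match2}), and assume that $\gamma F^{-1}$ is diagonalizable.
This is automatic if $c_1\ne c_2$.
An $SL(2,\mathbb C)$ transformation of $\theta$ and $\W$ then brings $\gamma$ and $F$ to the form (\ref{diag}), and an $O(4)$ transformation gives $[y^{2i-1},y^{2i}]=-ic_i$.
Both leave the form of (\ref{action}) unchanged.

The algebra (\ref{cdef}), (\ref{ncss}) is represented by two bosonic oscillators $a_i$ and two fermionic oscillators $b_i$:
\begin{align}
a_i=\frac{y^{2i-1}-iy^{2i}}{\sqrt{2c_i}},\qquad
\theta^i=\sqrt{\frac{\gamma_i}2}\,(b_i^\dagger+b_i),\qquad
\W^i=\frac2{c_i}\sqrt{\frac{\gamma_i}2}\,(b_i^\dagger-b_i).
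\label{osc}
\end{align}
As in \cite{KKM,M}, Weyl ordering turns $\Phi$ into a supermatrix.
Here it acts on $\Hs=(\text{Fock space})\otimes\mathbb C^n$, graded so that the vacuum is even.

The functional $\int d^4y\,d^2\theta\,\Tr$ is proportional to the supertrace on $\Hs$. We write
\begin{align}
\Str O=g_s\int d^4y\,d^2\theta\,\Tr O .
\label{str}
\end{align}
To find the constant, take $O=P_a\,\theta^1\theta^2\W^1\W^2$, where $P_a$ projects on the vacuum of the $a_i$.
We have $\int d^4y\,P_a=(2\pi)^2c_1c_2$ and $\Tr\W^1\W^2=16\pi^2S$.
Also $\theta^i\W^i=(\gamma_i/c_i)(-1)^{b_i^\dagger b_i}$, which gives $\Str O=-4n\gamma_1\gamma_2/(c_1c_2)$.
Hence $g_sS=n\,r(0)$.
By (\ref{case2}), $S^2=n^2r(\infty)=n^2r(0)$.
The constant in (\ref{str}) therefore satisfies (\ref{gs}), and
\begin{align}
S=g_s\,n .
\end{align}

In the $i$-th plane, minus the Laplacian equals $(2/c_i)\ad a_i^\dagger\ad a_i$.
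For the fermionic part we use $\partial/\partial\theta^i=\gamma_i^{-1}\ad\theta^i$.
The operators $\ad b_i$ and $\ad b_i^\dagger$ anticommute and square to zero, so (\ref{osc}) gives
\begin{align}
K=\sum_{i=1}^2\frac2{c_i}\big(\ad a_i^\dagger\ad a_i+\ad b_i^\dagger\ad b_i\big).
\label{Kosc}
\end{align}
The condition (\ref{match2}) has made the bosonic and fermionic coefficients equal.
We will see that the action is consequently invariant under the supersymmetry generated by
\begin{align}
Q=\sum_i(a_i^\dagger b_i+b_i^\dagger a_i),\qquad
Q^2=L\equiv\sum_i(a_i^\dagger a_i+b_i^\dagger b_i).
\end{align}
The level $L=0$ is $\mathbb C^n$.
On each higher level $Q$ is odd and invertible, so that level has equally many even and odd states.

Finally we map the operators (\ref{obs}).
The Weyl symbol at $y=0$ of an operator $O$ on the bosonic Fock space is $4\tr\big((-1)^{\sum a_i^\dagger a_i}O\big)$.
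For an ordered monomial in $\theta$ and $\W$, tensored with an $n\times n$ matrix $X$, the functional $\frac1{16\pi^2}\Tr(\W^1\W^2\,\cdot\,)|_{\theta=0}$ vanishes unless the monomial is $1$.
In that case it equals $(S/n)\tr X=g_s\tr X$.
It is therefore $g_s/4$ times the ordinary trace over the fermionic Fock space and $\mathbb C^n$.
Combining the two factors, we get
\begin{align}
\Op_k=g_s\Str\big((-1)^L\Phi^k\big).
\label{Ok}
\end{align}

\subsection{Equivalence beyond perturbation theory}

We regularize the path integral by restricting $\Phi$ to the supermatrices on the finite dimensional space $\Hs_\Lambda$ of levels $L\le\Lambda$, extended by zero to $\Hs$.
The action is the restriction of (\ref{action}),
\begin{align}
\Act=\frac1{g_s}\Str\Big(\frac1{2\bar m}\Phi K\Phi+W(\Phi)\Big),
\label{red}
\end{align}
and $d\Phi$ is the flat Berezin measure.

\paragraph{Contours.}
Let $A_+$ and $A_-$ be the blocks of $\Phi$ on the even and odd states.
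They enter the supertrace with opposite signs, so they need different contours \cite{KKG}.
We take
\begin{align}
A_\pm=z_0+e^{i\varphi_\pm}H_\pm,\qquad H_\pm\ \text{Hermitian},\qquad\varphi_+-\varphi_-\notin\pi\mathbb Z .
\label{contour}
\end{align}
We call the contour admissible if, with the odd entries set to zero,
\begin{align}
{\rm Re}\,\Act\ge c\,(\tr H_+^2+\tr H_-^2)-c'\qquad\text{for some }c>0\text{ and }c',
\label{decay}
\end{align}
both with and without the kinetic term.

Admissible contours exist for every $W$ of degree $D\geq3$.
Let $\lambda z^D$ be the leading term of $W(z)/g_s$, and put $\varphi_-=\varphi_++\pi/D$.
For even $D$, choose $\lambda e^{iD\varphi_+}>0$ and $z_0=0$.
For odd $D$, choose $\lambda e^{iD\varphi_+}=-i|\lambda|$, and let $z_0$ be the intersection of the two lines $z=e^{i\varphi_\pm}(t+i\rho)$, $t\in\mathbb R$.
On these lines ${\rm Re}(\pm W/g_s)$ is a polynomial in $t$ of even degree $D-1$, with leading coefficient $D|\lambda|\rho+O(1)$.
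The part of the kinetic term quadratic in $H_\pm$ does not depend on $\rho$.
Hence (\ref{decay}) holds for large $\rho$, also when $D=3$.

\paragraph{Exact terms.}
Let $\varepsilon$ be an odd parameter, and define the odd vector field $\delta$ by $\varepsilon\delta\Phi=[\varepsilon Q,\Phi]$.
It respects the cutoff, since $[Q,L]=0$.
It is linear and odd, so its divergence vanishes.
Therefore $\int d\Phi\,\delta f=0$ for any holomorphic $f$ that decays rapidly on the contour together with its derivatives.
Its square is proportional to the generator of $\Phi\to e^{itL}\Phi e^{-itL}$.
It annihilates $\Str W(\Phi)$ and, by (\ref{Ok}), all $\Op_k$.

Let $P$ be the projector on $L=0$.
Define $R=Q/(2L)$ for $L>0$ and $R=0$ for $L=0$, so that $\{Q,R\}=1-P$.
Put $\Psi=\Phi-z_0$ on $\Hs_\Lambda$.
With a second odd parameter $\eta$, define the odd functions $V_1$ and $V_2$ by
\begin{align}
\eta V_1=\sum_i\frac2{c_i}\Str\big([\eta b_i^\dagger,\Phi][a_i,\Phi]\big),\qquad
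\eta V_2=-\Str(\eta R\,\Psi^2).
\end{align}
Both are invariant under $\Phi\to e^{itL}\Phi e^{-itL}$, so $\delta^2V_1=\delta^2V_2=0$.

A supertrace is unchanged when all of its arguments are conjugated.
We may therefore compute the variation by acting with $-[\varepsilon Q,\,\cdot\,]$ on the fixed operators instead of on $\Phi$.
We have
\begin{align}
[\varepsilon Q,\eta b_i^\dagger]=-\varepsilon\eta\,a_i^\dagger,\qquad
[\varepsilon Q,a_i]=-\varepsilon b_i,\qquad
[\varepsilon Q,\eta R]=-\varepsilon\eta(1-P).
\end{align}
The variation of $\eta V_1$ is thus
\begin{align}
\sum_i\frac2{c_i}\Str\big(\varepsilon\eta[a_i^\dagger,\Phi][a_i,\Phi]+[\eta b_i^\dagger,\Phi][\varepsilon b_i,\Phi]\big)
=-\varepsilon\eta\Str(\Phi K\Phi),
\end{align}
where we used (\ref{Kosc}).
The variation of $\eta V_2$ is $-\varepsilon\eta\Str((1-P)\Psi^2)$.
Since $\varepsilon\delta(\eta V)=-\varepsilon\eta\,\delta V$, we obtain
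\begin{align}
\delta V_1=\Str(\Phi K\Phi),\qquad \delta V_2=\Str\big((1-P)\Psi^2\big).
\end{align}
In particular, the kinetic term is both invariant and exact under $\delta$.

\paragraph{Localization.}
Because $e^{2i\varphi_+}\ne e^{2i\varphi_-}$, there is a phase $\omega$ with
${\rm Re}(\omega e^{2i\varphi_+})>0>{\rm Re}(\omega e^{2i\varphi_-})$.
With the odd entries set to zero,
\begin{align}
\omega\,\delta V_2=\omega e^{2i\varphi_+}\tr\big((1-P)H_+^2\big)-\omega e^{2i\varphi_-}\tr H_-^2 .
\end{align}
The real part is positive definite in all even entries outside the block $X=P\Phi P$.
For $0\le u\le1$ and $t\ge0$, consider
\begin{align}
Z(u,t)=\int d\Phi\ \Op_{k_1}\cdots\Op_{k_l}\,
\exp\Big(-\frac{\Str W(\Phi)}{g_s}-\frac{u\,\delta V_1}{2g_s\bar m}-t\,\omega\,\delta V_2\Big).
\end{align}
The bound (\ref{decay}) holds for all such $u$, because the exponent is linear in $u$.
The integral therefore converges and may be differentiated under the integral sign.
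The integrand is annihilated by $\delta$, so its derivatives with respect to $u$ and $t$ are $\delta$-exact.
Hence $Z$ is constant, and $Z(1,0)=\lim_{t\to\infty}Z(0,t)$.

Let $\Hs_\Lambda$ have dimension $(n+d\,|\,d)$.
Outside the block $X$, the supermatrix has $(n+d)^2+d^2-n^2$ even entries and $2d(n+d)$ odd entries.
These numbers are equal, so rescaling all these entries of $\Psi$ by $t^{-1/2}$ leaves the measure unchanged.
The rescaling turns $t\,\delta V_2$ into $\delta V_2$.
In the other factors, $\Phi$ tends as $t\to\infty$ to $X$ on level zero and to $z_0$ on the higher levels.
Each higher level has vanishing superdimension, so
\begin{align}
\Str W(\Phi)\to\tr W(X),\qquad \Op_k\to g_s\tr X^k .
\end{align}

For $t\geq1$, each coefficient in the expansion of the integrand in odd variables is bounded by a fixed polynomial times a fixed Gaussian.
The decay in $X$ comes from (\ref{decay}), and the decay in the other even variables comes from $\delta V_2$.
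We may thus take the limit inside the integral.
The entries outside $X$ then appear only in $e^{-\omega\delta V_2}$.
This Gaussian is non-degenerate in both the even and the odd entries, so its integral is a non-zero constant.
We arrive at the following identity.

\begin{result}
In case (ii), let $-4\gamma F^{-1}$ be diagonalizable with eigenvalues $c_1^2,c_2^2>0$, and put $g_s=S/n$.
For every cutoff $\Lambda$, every $\bar m\neq0$, every admissible contour and all $l\ge0$,
\begin{align}
\int d\Phi\;e^{-\Act}\,\Op_{k_1}\cdots\Op_{k_l}
=Z_0\int dX\;e^{-\tr W(X)/g_s}\prod_{j=1}^l g_s\tr X^{k_j}.
\label{exact}
\end{align}
Here $X=z_0+e^{i\varphi_+}H$, where $H$ runs over the Hermitian $n\times n$ matrices.
The constant $Z_0\neq0$ depends only on $n$, $\Lambda$ and $\varphi_\pm$.
\end{result}

No expansion in the couplings or in $g_s$ has been made in (\ref{exact}).
Whenever the partition function is non-zero, the normalized correlators are independent of $\Lambda$, so the cutoff can be removed.
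They are also invariant under (\ref{scaling}), so their commutative limit exists and gives a non-perturbative definition of these correlators in the C-deformed theory.
For $D=3$ these limits may require increasing $\rho$, which does not change the right side by Cauchy's theorem.

\section{Conclusion and discussion}

We have computed the glueball diagrams of every genus on non-commutative superspace, with the kinetic term and the C-deformation included.
Formula (\ref{master}) answers the question of \cite{M} about the relation between the two deformations.
The parameter $\gamma$ enters through the ordering at the vertices and $F$ through the ordering around the faces, and on a handle of size $\mu$ they combine into $\gamma-\mu^2F$.

The deformation (\ref{ncss}) alone reproduces the non-planar terms of the matrix model only for $m\bar m\,c_i\to\infty$.
When it is accompanied by a C-deformation satisfying (\ref{match}), the equivalence is exact at finite non-commutativity.
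For diagonalizable $\gamma F^{-1}$ it holds non-perturbatively, and the size of the matrix is the multiplicity $n=S/g_s$ of the Clifford module.

The calculation of section 2 was done at fixed Schwinger parameters and did not involve the masses.
It therefore applies also to products of unitary groups with massive adjoint and bifundamental fields and a common $F$.
One replaces $S^h$ by the product of the glueball fields of the faces.

We have not treated the dynamics of the gauge multiplet, so the Veneziano-Yankielowicz term and its higher genus corrections are not derived here.
Nor have we shown independence of anti-holomorphic couplings other than $\bar m$.
The condition (\ref{match}) was obtained within field theory, and a derivation from the string worldsheet remains to be found.
If both $\gamma$ and $F$ are proportional to the graviphoton field strength, (\ref{match2}) requires $c_1=c_2$, that is, a self-dual or anti-self-dual $C$.

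\end{document}
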